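\documentclass[a4paper,12pt,reqno]{amsart}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\pbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_P}
\newcommand{\pol}{\mathcal{P}}

\begin{document}

\title[The operator formula by differencing]{The operator formula for monotone
triangles -- a proof by differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fischer's master theorem, which contains the operator
formula for monotone triangles with prescribed bottom row and several weighted
versions of it. Rather than evaluating the multiple sum in the underlying
recursion, we take differences of the claimed formula. One identity in two
variables shows that these differences obey the recurrence by which the
multiple sum is defined.
\end{abstract}

\maketitle

\section{Introduction}

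A {\it Gelfand--Tsetlin pattern} with $n$ rows is an array of integers
$$
\begin{array}{ccccccc}
 & & & a_{1,1} & & & \\
 & & a_{2,1} & & a_{2,2} & & \\
 & \dots & & \dots & & \dots & \\
a_{n,1} & & a_{n,2} & & \dots & & a_{n,n}
\end{array}
$$
in which $a_{i+1,j} \le a_{i,j} \le a_{i+1,j+1}$ for $1 \le j \le i < n$. It is
called a {\it monotone triangle} if no row contains two equal entries. The
interest in these arrays comes from the bottom row $(1,2,\ldots,n)$, for which
they encode the $n \times n$ alternating sign matrices, see \cite{bressoud}.

\medskip

Let $E_x$ be the shift, $E_x\, g(x)=g(x+1)$. Fischer \cite{fis06} discovered
that there are
\begin{equation}
\label{formula}
\prod_{1 \le s < t \le n} (\id - E_{k_s} + E_{k_s} E_{k_t})
\prod_{1 \le i < j \le n} \frac{k_j-k_i}{j-i}
\end{equation}
monotone triangles with bottom row $k_1<\dots<k_n$, and from this she derived
the refined alternating sign matrix theorem \cite{fis07}. In \cite{fis10} she
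gave a much shorter proof and extended the formula to a ``master theorem'' with
several parameters; a streamlined treatment of the unweighted case is in
\cite{fis16}. There are also a bijective proof by Fischer and Konvalinka
\cite{fk}, a multivariate version by Fischer and Schreier-Aigner \cite{fsa},
and a version for trapezoids by Fischer and H\"ongesberg \cite{fh}.

\medskip

This note gives a simpler proof of the master theorem
\cite[Theorem~3]{fis10}, with all of its parameters and for arbitrary integer
bottom rows. Its statement needs some preparation and appears below as
Theorem~\ref{main}. Here we state two of its consequences, both due to Fischer
\cite{fis10}.

\medskip

The {\it $Q$--weight} of a monotone triangle is $Q^e$, where $e$ counts the
entries with $a_{i+1,j}<a_{i,j}<a_{i+1,j+1}$. These entries correspond to the
$-1$s of an alternating sign matrix, and the weight goes back to Mills, Robbins
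and Rumsey \cite{mrr}. Formula \eqref{formula} is the case $Q=1$ of the first
consequence.

\begin{theo}
\label{Qweight}
For $k_1<\dots<k_n$, the $Q$--weights of the monotone triangles with bottom row
$(k_1,\ldots,k_n)$ add up to
$$
\prod_{1 \le s < t \le n} \bigl(\id + (Q-2) E_{k_s} + E_{k_s} E_{k_t}\bigr)
\prod_{1 \le i < j \le n} \frac{k_j-k_i}{j-i}.
$$
\end{theo}

A Gelfand--Tsetlin pattern is a {\it weak monotone triangle} if no entry
$a_{i,j}$ is equal to both $a_{i,j-1}$ and $a_{i+1,j+1}$. Its {\it $P$--weight}
is the product of $P^{a_{i,j}}-[a_{i,j}=a_{i,j-1}]$ over all entries with
$i<n$ and $a_{i,j}<a_{i+1,j+1}$. A statement in square brackets stands for $1$
if it holds, and for $0$ if it fails or refers to a missing entry. We write
$D_x=P^{-x}(E_x-\id)$.

\begin{theo}
\label{Pweight}
For $k_1 \le \dots \le k_n$, the $P$--weights of the weak monotone triangles
with bottom row $(k_1,\ldots,k_n)$ add up to
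$$
P^{\binom{n+1}{3}} \prod_{1 \le s < t \le n} (\id + D_{k_t} + D_{k_s} D_{k_t})
\prod_{1 \le i < j \le n} \frac{P^{k_j}-P^{k_i}}{P^j-P^i}.
$$
\end{theo}

To prove a formula of this kind, one has to show that the expression for $n-1$
rows, summed over all possible penultimate rows, gives the expression for $n$
rows. In \cite{fis10} this sum is evaluated. An antidifference of the summand
is constructed, a first lemma collapses the sum to an alternating sum of $n$
boundary terms, and a second lemma brings these terms under a common operator
and recombines them into a determinant.

We start from the expression for $n$ rows instead, and apply a backward
difference in $k_n$, then in $k_{n-1}$, and so on down to $k_2$. The last
function in this chain is the expression for $n-1$ rows, and any three
consecutive functions in the chain satisfy the recurrence that defines the sum.
Thus the sum never has to be evaluated, and the antidifference, the alternating
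sum and the recombination all disappear.

\medskip

Two ingredients are taken from Fischer's work. One is the antisymmetry
property of the formula, condition (A) in Section~\ref{proof}, together with
its short verification \cite{fis06,fis10}. The other is her observation
\cite[Section~4]{fis11}, made in the unweighted case, that backward differences
strip the summations off a function that is known to be such a sum. She uses it
to count truncated monotone triangles; see \cite{fis18} for weighted difference
operators. What is new, as far as we know, is the converse: under the
antisymmetry condition, the differences of a function certify that it is such a
sum. This is Lemma~\ref{invert}.

\medskip

Section~\ref{master} recalls the recursion and states the master theorem.
Theorems~\ref{Qweight} and~\ref{Pweight} are deduced from it in
Section~\ref{PQ}. The proof of the master theorem is in Section~\ref{proof},
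which can be read directly after Section~\ref{master}. We close with two
remarks in Section~\ref{remarks}.

\section{The summation operator and the master theorem}
\label{master}

Let $P$ and $Q$ be indeterminates, and let $\pol_n$ be the space of functions
on $\mathbb{Z}^n$ that are polynomials in $P^{k_1},\ldots,P^{k_n}$ over
$\mathbb{C}(P,Q)$. The $P$--binomial coefficients
\begin{equation}
\label{binom}
\pbinom{x}{d}=\prod_{i=0}^{d-1}\frac{1-P^{x-i}}{1-P^{d-i}}
=\prod_{i=0}^{d-1}\frac{P^x-P^i}{P^d-P^i}
\end{equation}
belong to $\pol_1$, and the Pascal rule for them reads
\begin{equation}
\label{pascal}
D_x \pbinom{x}{d}=P^{1-d}\pbinom{x}{d-1} \qquad (d \ge 1).
\end{equation}
The operator $D_x$ lowers the degree in $P^x$. Hence formal power series in
$D_{k_1},\ldots,D_{k_n}$ act on $\pol_n$, they commute with each other, and
those with non--zero constant term are invertible.

Everything below remains valid word for word if $Q$ is a non--zero constant. It
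also remains valid for $P=1$, where $\pol_n$ consists of the ordinary
polynomials in $k_1,\ldots,k_n$ and a quotient $(P^a-P^b)/(P^c-P^d)$ is read as
$(a-b)/(c-d)$.

\medskip

Fix a finite set $S \subseteq \mathbb{Z}^2$ and a function
$f:S \to \mathbb{C}$, and put
\begin{gather*}
R_x = Q\id + D_x, \qquad L_x = Q\id+(Q-1)D_x, \\
W_{x,y}=\sum_{(i,j) \in S} f(i,j)\,(\id+D_x)^i(\id+D_y)^j, \qquad
V_{x,y}=R_xL_y-D_xD_yW_{x,y}.
\end{gather*}
(In \cite{fis10}, the operators $D$, $\id+D$, $R$ and $L$ are written
${}_P\Delta$, ${}_PE$, ${}_P^QE$ and ${}_P^Q\!\id$.) Note that $R_x$ is
invertible, and that
\begin{equation}
\label{const}
D_x\,g=0 \quad\text{and}\quad R_x\,g=L_x\,g=Q\,g
\qquad \text{if $g$ does not depend on $x$.}
\end{equation}
With the usual conventions $\sum_{l=a}^{a-1}=0$ and
$\sum_{l=a}^{b-1}=-\sum_{l=b}^{a-1}$ for $b<a$, we have, for all integers $a$
and $b$,
\begin{equation}
\label{ftc}
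\sum_{l=a}^{b-1}P^l\,D_l\,g(l)=g(b)-g(a).
\end{equation}

\medskip

Fischer's {\it summation operator}
$\sum_{(l_1,\ldots,l_{n-1})}^{(k_1,\ldots,k_n)}$ is zero for $n=0$ and the
identity for $n=1$. For $n \ge 2$ and $A \in \pol_{n-1}$ it is given by
\begin{multline}
\label{rec}
\sum_{(l_1,\ldots,l_{n-1})}^{(k_1,\ldots,k_n)} A(l_1,\ldots,l_{n-1})
= \Biggl( Q^{-1}R_{k_n}L_z \sum_{l=z}^{k_n-1}P^l
\sum_{(l_1,\ldots,l_{n-2})}^{(k_1,\ldots,k_{n-1})} A(l_1,\ldots,l_{n-2},l) \\
+ \sum_{(l_1,\ldots,l_{n-3})}^{(k_1,\ldots,k_{n-2})}
W_{k_{n-1},z}\,A(l_1,\ldots,l_{n-3},k_{n-1},z)\Biggr)\Bigg|_{z=k_{n-1}}.
\end{multline}
The operator is linear in $A$. In the second term, $k_{n-1}$ and $z$ are only
parameters of the summation, so $W_{k_{n-1},z}$ may be moved in front of it.
For an integer $m \ge 0$, let $\alpha_1(k_1)=\pbinom{k_1}{m}$ and
\begin{equation}
\label{alpha}
\alpha_n(k_1,\ldots,k_n)=
\sum_{(l_1,\ldots,l_{n-1})}^{(k_1,\ldots,k_n)}\alpha_{n-1}(l_1,\ldots,l_{n-1})
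\qquad (n \ge 2).
\end{equation}
This is the function $\alpha_{P,Q}(n,m,S,f;k_1,\ldots,k_n)$ of \cite{fis10}.
The induction in Section~\ref{proof} also shows that each $\alpha_n$ lies in
$\pol_n$, so that the recursion can be continued.

\begin{theo}[Fischer]
\label{main}
For all $n \ge 1$, $m \ge 0$, $S$ and $f$ as above, and all
$(k_1,\ldots,k_n) \in \mathbb{Z}^n$, the value $\alpha_n(k_1,\ldots,k_n)$ equals
\begin{equation}
\label{closed}
P^{\binom{n}{3}+(n-1)m}\,Q^{-\binom{n}{2}}
\prod_{1 \le s < t \le n} V_{k_t,k_s}\;
\det_{1 \le i,j \le n}\pbinom{k_i}{j-1+[j=n]\,m}.
\end{equation}
If $m=0$, this is the same as
\begin{equation}
\label{closed0}
P^{\binom{n+1}{3}}\,Q^{-\binom{n}{2}}
\prod_{1 \le s < t \le n} V_{k_t,k_s}
\prod_{1 \le i < j \le n}\frac{P^{k_j}-P^{k_i}}{P^j-P^i}.
\end{equation}
\end{theo}

The exponent of $P$ in \eqref{closed} appears in \cite{fis10} in the form
$\frac16(n-1)(n^2-2n+6m)$.

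\section{The $Q$--enumeration and the $P$--enumeration as special cases}
\label{PQ}

As in \cite{fis10}, we take $m=0$, $S=\{(0,0)\}$ and $f(0,0)=-1$, so that
$W_{x,y}=-\id$. The operators $D_y$ and $D_z$ send $\sum_{l=z}^{y-1}P^lg(l)$ to
$g(y)$ and $-g(z)$ respectively. Therefore
$$
Q^{-1}R_yL_z\sum_{l=z}^{y-1}P^lg(l)=Q\sum_{l=z}^{y-1}P^lg(l)+g(y)+(1-Q)\,g(z).
$$
Let $k_1 \le \dots \le k_n$. Unfolding \eqref{rec}, we find that the summation
operator maps $A$ to $\sum_l c(l)A(l)$, where $l=(l_1,\ldots,l_{n-1})$ runs
through the rows with $k_j \le l_j \le k_{j+1}$ for all $j$. The coefficient
$c(l)$ is a sum over all choices of disjoint pairs $\{j-1,j\}$ with
$l_{j-1}=l_j$. Each chosen pair contributes the factor $-1$, and each remaining
index $j$ contributes the factor
$$
w_j=Q\,P^{l_j}\,[l_j<k_{j+1}]+[l_j=k_{j+1}]+(1-Q)\,[l_j=k_j].
$$
In both cases considered below, $l_{j-1}=k_j$ implies $w_{j-1}=1$. If $l$ does
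not have three equal entries, the available pairs are disjoint, and we obtain
\begin{equation}
\label{coeff}
c(l)=\prod_{j=1}^{n-1}\bigl(w_j-[l_j=l_{j-1}]\bigr).
\end{equation}

\medskip

{\it Proof of Theorem~\ref{Qweight}.} Let $P=1$ and $k_1<\dots<k_n$. Then $l$
cannot have three equal entries, and $w_j$ is $Q$ if $k_j<l_j<k_{j+1}$ and $1$
otherwise. By \eqref{coeff}, $c(l)$ vanishes unless $l$ is strictly increasing,
in which case it is the contribution of the row $l$ to the $Q$--weight. By
induction, $\alpha_n$ is the sum of the $Q$--weights. Now use \eqref{closed0}
and $Q^{-1}V_{k_t,k_s}=\id+(Q-2)E_{k_s}+E_{k_s}E_{k_t}$. \qed

\medskip

{\it Proof of Theorem~\ref{Pweight}.} Let $Q=1$. The $j$--th factor in
\eqref{coeff} is $P^{l_j}-[l_j=l_{j-1}]$ if $l_j<k_{j+1}$, it is $0$ if
$l_{j-1}=l_j=k_{j+1}$, and it is $1$ otherwise. We claim that $\alpha_n$
vanishes on weakly increasing rows with three equal entries. This is vacuous
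for $n \le 2$. If it holds for $n-1$, then \eqref{coeff} may be used for every
$l$ in \eqref{alpha}, and $k_{j-1}=k_j=k_{j+1}$ forces the $j$--th factor to be
$0$. So the claim holds and \eqref{coeff} may always be used. Then
\eqref{alpha} is the row by row recursion for the sum of the $P$--weights of
weak monotone triangles. Now use \eqref{closed0} and
$V_{k_t,k_s}=\id+D_{k_t}+D_{k_s}D_{k_t}$. \qed

\section{Proof of Theorem~\ref{main}}
\label{proof}

Put $\delta_x=R_x^{-1}D_x$. For $P=Q=1$, this is the backward difference
$\id-E_x^{-1}$.

\begin{lem}
\label{invert}
Let $F \in \pol_n$ and $A \in \pol_{n-1}$ satisfy the following conditions.
\begin{itemize}
\item[(A)] For $1 \le i<n$, the function $V_{k_i,k_{i+1}}F$ is antisymmetric in
$k_i$ and $k_{i+1}$.
\item[(B)] $\delta_{k_2}\cdots\delta_{k_n}F(k_1,\ldots,k_n)=A(k_2,\ldots,k_n)$.
\end{itemize}
Then
$$
F(k_1,\ldots,k_n)=
\sum_{(l_1,\ldots,l_{n-1})}^{(k_1,\ldots,k_n)}A(l_1,\ldots,l_{n-1}).
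$$
\end{lem}

{\it Proof.} Let $F_r=\delta_{k_{r+1}}\cdots\delta_{k_n}F$ for $0 \le r \le n$,
so that $F_n=F$. We show by induction on $r$ that
\begin{equation}
\label{chain}
F_r=\sum_{(l_1,\ldots,l_{r-1})}^{(k_1,\ldots,k_r)}
A(l_1,\ldots,l_{r-1},k_{r+1},\ldots,k_n).
\end{equation}
For $r=1$ this is (B). For $r=0$ it says that $\delta_{k_1}F_1=0$, which holds
because $F_1$ does not depend on $k_1$.

Let $r \ge 2$. We write $x=k_{r-1}$ and $y=k_r$, suppress the other variables,
and put $H=R_x^{-1}R_y^{-1}F_r$. Then
$$
F_r=R_xR_yH, \qquad F_{r-1}=R_xD_yH, \qquad F_{r-2}=D_xD_yH.
$$
We expand the right--hand side of \eqref{chain} by \eqref{rec} and insert the
induction hypothesis for $r-1$ and $r-2$. Using \eqref{ftc} and then
\eqref{const}, we get
\begin{align*}
&\Bigl(Q^{-1}R_yL_z\sum_{l=z}^{y-1}P^l\,F_{r-1}(x,l)
   +W_{x,z}F_{r-2}(x,z)\Bigr)\Big|_{z=x}\\
&\quad=\Bigl(Q^{-1}R_yL_zR_x\bigl(H(x,y)-H(x,z)\bigr)
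   +D_xD_zW_{x,z}H(x,z)\Bigr)\Big|_{z=x}\\
&\quad=F_r(x,y)-\bigl(V_{x,z}H(x,z)\bigr)\big|_{z=x}.
\end{align*}
The function $V_{x,y}H$ arises from $V_{x,y}F$ by applying
$R_x^{-1}R_y^{-1}\delta_{k_{r+1}}\cdots\delta_{k_n}$, an operator that is
symmetric in $x$ and $y$. By (A), it is antisymmetric in $x$ and $y$, so it
vanishes where they are equal. This proves \eqref{chain}. \qed

\medskip

{\it Proof of Theorem~\ref{main}.} Denote the expression \eqref{closed} by
$\beta_n \in \pol_n$, that is,
$$
\beta_n=Q^{-\binom n2}\prod_{1 \le s<t \le n}V_{k_t,k_s}\,G_n, \qquad
G_n=P^{\binom n3+(n-1)m}\det_{1 \le i,j \le n}\pbinom{k_i}{j-1+[j=n]\,m}.
$$
Since $\beta_1=\alpha_1$, it is enough to check (A) and (B) for $F=\beta_n$ and
$A=\beta_{n-1}$, where $n \ge 2$. The lemma then shows that the $\beta_n$
satisfy \eqref{alpha}.

\smallskip

(A) Exchanging $k_i$ and $k_{i+1}$ permutes the factors of
$V_{k_i,k_{i+1}}\prod_{s<t}V_{k_t,k_s}$ and changes the sign of $G_n$.

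\smallskip

(B) The first column of the determinant consists of ones, and
$D_{k_2}\cdots D_{k_n}$, which acts row by row, turns it into
$(1,0,\ldots,0)^T$. Applying \eqref{pascal} in the remaining minor lowers each
lower index by one and produces the factor $P^{-\binom{n-1}{2}-m}$. Hence
$$
D_{k_2}\cdots D_{k_n}G_n=G_{n-1}(k_2,\ldots,k_n).
$$
This function does not depend on $k_1$. By \eqref{const}, $V_{k_t,k_1}$ acts on
such functions as $Q\,R_{k_t}$, and this $R_{k_t}$ cancels the $R_{k_t}^{-1}$
in $\delta_{k_t}$. Thus
$$
\delta_{k_2}\cdots\delta_{k_n}\beta_n
=Q^{n-1-\binom n2}\prod_{2 \le s<t \le n}V_{k_t,k_s}\,G_{n-1}(k_2,\ldots,k_n)
=\beta_{n-1}(k_2,\ldots,k_n).
$$

\smallskip

This proves \eqref{closed}. For $m=0$, the Vandermonde determinant and the
leading coefficients in \eqref{binom} give
$$
\det_{1 \le i,j \le n}\pbinom{k_i}{j-1}
=\prod_{1 \le i<j \le n}\frac{P^{k_j}-P^{k_i}}{P^{j-1}-P^{i-1}},
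$$
and \eqref{closed0} follows from $\binom n3+\binom n2=\binom{n+1}{3}$. \qed

\section{Remarks}
\label{remarks}

The proof yields a description of the functions $\alpha_n$ that involves no
summation and no degree bound: for $n \ge 2$, $\alpha_n$ is the only element of
$\pol_n$ that satisfies (A) and
$$
\delta_{k_2}\cdots\delta_{k_n}\alpha_n(k_1,\ldots,k_n)
=\alpha_{n-1}(k_2,\ldots,k_n).
$$

\medskip

The entries of the determinant played almost no role. Let $G \in \pol_n$ be any
antisymmetric function such that $D_{k_2}\cdots D_{k_n}G=G'(k_2,\ldots,k_n)$
does not depend on $k_1$. The same verification of (A) and (B) gives
$$
\sum_{(l_1,\ldots,l_{n-1})}^{(k_1,\ldots,k_n)}\;
\prod_{1 \le s<t \le n-1}V_{l_t,l_s}\,G'(l_1,\ldots,l_{n-1})
=Q^{1-n}\prod_{1 \le s<t \le n}V_{k_t,k_s}\,G(k_1,\ldots,k_n).
$$
If $G$ is a determinant of $P$--binomial coefficients whose first column
consists of ones, this is \cite[Lemma~2]{fis10}. So the argument also covers
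the variant of the recursion in \cite[Section~5]{fis10}, which starts from a
row with more than one entry.

\begin{thebibliography}{99}

\bibitem{bressoud}
D.~M.~Bressoud, {\it Proofs and Confirmations: The Story of the Alternating
Sign Matrix Conjecture}, Cambridge University Press, Cambridge, 1999.

\bibitem{fis06}
I.~Fischer, The number of monotone triangles with prescribed bottom row,
{\it Adv. in Appl. Math.} {\bf 37} (2006), 249--267.

\bibitem{fis07}
I.~Fischer, A new proof of the refined alternating sign matrix theorem,
{\it J. Combin. Theory Ser.~A} {\bf 114} (2007), 253--264.

\bibitem{fis10}
I.~Fischer, The operator formula for monotone triangles -- simplified proof and
three generalizations, {\it J. Combin. Theory Ser.~A} {\bf 117} (2010),
1143--1157. Numbering as in arXiv:0903.4628.

\bibitem{fis11}
I.~Fischer, Refined enumerations of alternating sign matrices: monotone
$(d,m)$--trapezoids with prescribed top and bottom row,
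{\it J. Algebraic Combin.} {\bf 33} (2011), 239--257. Numbering as in
arXiv:0907.0401.

\bibitem{fis16}
I.~Fischer, Short proof of the ASM theorem avoiding the six-vertex model,
{\it J. Combin. Theory Ser.~A} {\bf 144} (2016), 139--156.

\bibitem{fis18}
I.~Fischer, Constant term formulas for refined enumerations of Gog and Magog
trapezoids, {\it J. Combin. Theory Ser.~A} {\bf 158} (2018), 560--604.

\bibitem{fh}
I.~Fischer and H.~H\"ongesberg, The number of monotone trapezoids with
prescribed bottom row, arXiv:2502.09343.

\bibitem{fk}
I.~Fischer and M.~Konvalinka, A bijective proof of the ASM theorem, Part~I: the
operator formula, {\it Electron. J. Combin.} {\bf 27} (2020), no.~3, P3.35.

\bibitem{fsa}
I.~Fischer and F.~Schreier-Aigner, The relation between alternating sign
matrices and descending plane partitions: $n+3$ pairs of equivalent statistics,
{\it Adv. Math.} {\bf 413} (2023), 108831.

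\bibitem{mrr}
W.~H.~Mills, D.~P.~Robbins and H.~Rumsey, Jr., Alternating sign matrices and
descending plane partitions, {\it J. Combin. Theory Ser.~A} {\bf 34} (1983),
340--359.

\end{thebibliography}

\end{document}
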